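\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{{\frac{1}{2}}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Infinite mass limit in Lipschitz domains]{MIT bag model and infinite mass limit\\ in arbitrary Lipschitz domains: a short proof}
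\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac operator with the MIT bag boundary condition in an open subset of $\RR^n$ with compact Lipschitz boundary. Benhellal, K\"orner, Machado and Pankrashkin proved that it is self-adjoint on a domain of $H^{1/2}$ regularity and that, under a hypothesis on an exterior Robin eigenvalue, it is the norm-resolvent limit of Dirac operators with a large exterior mass. We give a short joint proof of both statements, with the same convergence rate. It rests on an energy identity and an ordinary differential equation in the boundary layer, and it uses neither layer potentials nor Poincar\'e--Steklov operators. The Robin hypothesis turns out to matter only for the rate: the norm-resolvent convergence itself holds for every compact Lipschitz boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

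Fix a dimension $n\ge 2$ and Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_n,\beta$ which anticommute with each other and square to the identity. We write $\alpha\cdot x:=x_1\alpha_1+\dots+x_n\alpha_n$ for $x\in\RR^n$, and
\[
D_m:=-\rmi\sum_{j=1}^n\alpha_j\partial_j+m\beta
\]
for the Dirac differential expression with mass $m\in\RR$.

Let $\Omega\subset\RR^n$ be an open set, possibly unbounded, whose boundary is compact and Lipschitz. Let $\nu$ be its outer unit normal, and put
\[
\Omega_+:=\Omega,\qquad \Omega_-:=\RR^n\setminus\overline{\Omega},\qquad \Sigma:=\partial\Omega,\qquad \cB:=-\rmi\beta(\alpha\cdot\nu).
\]
The functions in the Hilbert spaces
\[
H^\half_\alpha(\Omega_\pm):=\big\{f\in H^\half(\Omega_\pm,\CC^N):\ D_0f\in L^2(\Omega_\pm,\CC^N)\big\},
\]
which carry the graph norms, have boundary traces $\gamma_\pm f\in L^2(\Sigma,\CC^N)$, see Section~\ref{sec2}. The \emph{MIT bag operator}, named after the quark confinement model of~\cite{chod}, is the operator in $L^2(\Omega_+,\CC^N)$ given by
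\begin{equation}\label{mit}
A^+_mf:=D_mf,\qquad \dom A^+_m:=\big\{f\in H^\half_\alpha(\Omega_+):\ \gamma_+f=\cB\gamma_+f\big\}.
\end{equation}
We compare it with the operators
\[
A_{m,M}:=D_0+(m\one_{\Omega_+}+M\one_{\Omega_-})\beta,\qquad \dom A_{m,M}:=H^1(\RR^n,\CC^N).
\]
Two questions arise. Is $A^+_m$ self-adjoint? And does one have, for $z\in\CC\setminus\RR$, the \emph{infinite mass limit}
\begin{equation}\label{resconv}
r(M):=\big\|(A_{m,M}-z)^{-1}-(A^+_m-z)^{-1}\oplus 0\big\|\xrightarrow{M\to+\infty}0,
\end{equation}
where the direct sum refers to the splitting of $\RR^n$ into $\Omega_+$ and $\Omega_-$?

Concerning the first question, planar domains with concave corners show that $H^\half$ cannot be replaced by $H^1$ in \eqref{mit}, see \cite{LTOB,PV}. For Lipschitz boundaries the self-adjointness was obtained with boundary integral operators, in \cite{bb,BHSS} for $n\in\{2,3\}$ and by Benhellal, K\"orner, Machado and Pankrashkin \cite[Corol.~3.10]{BKMP} for all $n$.

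The second question goes back to Berry and Mondragon \cite{BM}. For smooth boundaries, the convergence of eigenvalues was proved in \cite{SV,ALTMR,MOBP}, and Barbaroux, Cornean, Le Treust and Stockmeyer \cite{BCLS} proved $r(M)=O(M^{-\half})$ for $n=2$. Dumant \cite{dumant} has recently given a short proof of this rate for $n=3$ and has shown that it is sharp. His argument builds an approximate solution from the $H^1$-regularity of $\dom A^+_m$ and the smoothness of the distance to $\Sigma$, and both of these fail for general Lipschitz boundaries. The non-smooth case was taken up in \cite{BKMP}. The main theorem there, \cite[Thm.~4.6]{BKMP}, assumes the lower bound
\begin{equation}\label{robin}
\int_{\Omega_-}|\nabla f|^2\dd x-M\int_\Sigma|f|^2\dd S\ge-\big(M^2+\rho(M)\big)\int_{\Omega_-}|f|^2\dd x,\quad f\in H^1(\Omega_-),
\end{equation}
for the exterior Robin Laplacian, with $0\le\rho(M)=o(M^2)$, and concludes that
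\begin{equation}\label{rate}
r(M)=O\Big(\frac{\sqrt{\rho(M)}+\sqrt M}{M}\Big).
\end{equation}
The hypothesis is verified in \cite{BKMP} for sets which are locally $C^1$-diffeomorphic to convex ones. It fails already for non-convex polygons, cf.~\cite{LP}.

The purpose of this paper is a simpler proof of the self-adjointness and of \eqref{rate}. The proof also gives \eqref{resconv} for \emph{every} $\Omega$ with compact Lipschitz boundary, which we have not seen in the literature. We reverse the usual order of the argument: the resolvent of $A_{m,M}$ is estimated first, without any reference to $A^+_m$, and the resolvent of $A^+_m$ is then constructed as its weak limit.

Section~\ref{sec2} collects the facts on traces. The only non-elementary one is the trace theorem needed to write down \eqref{mit}. In Section~\ref{sec3} we pair the equation $(A_{m,M}-z)f=g$ with $\beta f$, which bounds the trace of $f$ uniformly in $M$. A rescaling near $\Sigma$ shows that the weak limits of these traces satisfy the MIT bag condition, and the self-adjointness follows (Theorem~\ref{thm-sa}). In Section~\ref{sec4} an integration by parts yields both \eqref{resconv} and \eqref{rate} (Theorem~\ref{thm-main}). In contrast to \cite{BKMP}, we need no fundamental solutions, jump relations, singular integrals or Fredholm theory for the first question, and no exterior MIT bag operator, Poincar\'e--Steklov operators or reduction to $m=0$ for the second. Section~\ref{sec5} is a complement which recovers the rate $O(M^{-\half})$ for the classes of domains treated in \cite{BKMP}, and Section~\ref{sec6} comments on the scope of the method.

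Several ingredients have been used before for smooth boundaries. Boundary value problems for symmetric positive systems were obtained as limits of whole-space problems with a large exterior term by Rauch \cite{rauch} and Bardos and Rauch \cite{BR}, and $\beta A_{m,M}$ is such a system for $m,M>0$. The pairing with $\beta f$ appears in \cite[Lem.~2.2]{dumant}, and the boundary layer equation is derived formally in \cite[Sec.~2.1]{dumant}. The resolvent identity of Lemma~\ref{lem-res} is a one-sided form of the one in \cite{BCLS}, and the expansion of $\|A_{0,M}f\|^2$ which produces the rate is the one used in \cite{SV,BCLS,BKMP}. What we add is the uniform trace bound for Lipschitz boundaries and the weak compactness argument built on it, which requires no regularity of $\nu$ and no prior knowledge of $A^+_m$.

We use the following notation. The $L^2$-norms on $\RR^n$, $\Omega_\pm$ and $\Sigma$ are $\|\cdot\|$, $\|\cdot\|_{\Omega_\pm}$ and $\|\cdot\|_\Sigma$. Scalar products carry the same subscripts and are linear in the first argument. The target space $\CC^N$ is omitted from now on, and $f_\pm:=f|_{\Omega_\pm}$. The space $H^s(\RR^n)$ is normed with the Fourier weight $(1+|\xi|^2)^{s/2}$, and $H^s(\Omega_\pm)$ is the space of restrictions with the quotient norm. The resolvents are $R_{m,M}(z):=(A_{m,M}-z)^{-1}$ and $R^+_m(z):=(A^+_m-z)^{-1}$.

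\section{Free Dirac operator and boundary traces}\label{sec2}

Since $(\alpha\cdot\xi)^2=|\xi|^2I$, the Fourier transform shows that the operator $\DD_0$ acting as $D_0$ on $H^1(\RR^n)$ is self-adjoint in $L^2(\RR^n)$, and that
\begin{equation}\label{free}
\|D_0f\|=\|\nabla f\|,\qquad \big\|(D_0-\rmi)f\big\|_{H^{s-1}(\RR^n)}=\|f\|_{H^s(\RR^n)}
\end{equation}
for $f\in H^1(\RR^n)$ and $s\le1$. Being a bounded symmetric perturbation of $\DD_0$, each $A_{m,M}$ is self-adjoint.

We use two known trace theorems. First, the usual trace $\gamma:H^1(\RR^n)\to L^2(\Sigma)$ satisfies
\begin{equation}\label{trace1}
\|\gamma f\|^2_\Sigma\le C\big(M^{-1}\|\nabla f\|^2_{\Omega_-}+M\|f\|^2_{\Omega_-}\big)\quad\text{for all } M\ge1,
\end{equation}
with $C$ depending on $\Omega$ only. This is \cite[Thm.~1.5.1.10]{grisvard} for the intersection of $\Omega_-$ with a large ball.

The second is the theorem behind the definition \eqref{mit}: the restrictions of functions from $C^\infty_c(\RR^n)$ are dense in $H^\half_\alpha(\Omega_\pm)$, and $f\mapsto f|_\Sigma$ extends to bounded maps
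\begin{equation}\label{trace2}
\gamma_\pm:H^\half_\alpha(\Omega_\pm)\to L^2(\Sigma).
\end{equation}
For $n\in\{2,3\}$ see \cite[Lem.~4.1]{BHSS}. In any dimension, the density follows by the standard localization, translation and mollification, as $D_0$ has constant coefficients. The boundedness follows from the estimate
\[
\|u\|_{L^2(\partial U)}\le C\big(\|u\|_{H^{1/2}(U)}+\|\Delta u\|_{H^{-1}(U)}\big),\qquad u\in C^\infty(\overline U),
\]
which holds in bounded Lipschitz domains $U\subset\RR^n$ by \cite[Thm.~3.6]{BGM}: one intersects $\Omega_\pm$ with a large ball and uses $\Delta f=-D_0(D_0f)$. By density, $\gamma_\pm f_\pm=\gamma f$ for $f\in H^1(\RR^n)$.

The matrix $\cB$ is Hermitian, with $\cB^2=I$ and $\beta\cB=-\cB\beta=-\rmi\alpha\cdot\nu$. Hence $\cP_\pm:=\half(I\pm\cB)$ are complementary orthogonal projectors with $\beta\cP_+=\cP_-\beta$, and the boundary condition in \eqref{mit} reads $\cP_-\gamma_+f=0$. The divergence theorem and the above density give, for $f,u\in H^\half_\alpha(\Omega_\pm)$,
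\begin{equation}\label{green}
\langle D_mf,u\rangle_{\Omega_\pm}-\langle f,D_mu\rangle_{\Omega_\pm}=\pm\langle\beta\cB\gamma_\pm f,\gamma_\pm u\rangle_\Sigma.
\end{equation}
We record two special cases. For $m=0$ and $u=\beta f$, the relations $D_0\beta=-\beta D_0$ and $\cB=I-2\cP_-$ yield
\begin{equation}\label{greenbeta}
2\Re\langle D_0f,\beta f\rangle_{\Omega_\pm}=\pm\big(\|\gamma_\pm f\|^2_\Sigma-2\|\cP_-\gamma_\pm f\|^2_\Sigma\big).
\end{equation}
For $u\in\dom A^+_m$, the trace $\gamma_+u$ is orthogonal to $\beta\cP_+\gamma_+f=\cP_-\beta\gamma_+f$, so
\begin{equation}\label{greenmit}
\langle D_mf,u\rangle_{\Omega_+}-\langle f,D_mu\rangle_{\Omega_+}=-\langle\beta\cP_-\gamma_+f,\gamma_+u\rangle_\Sigma.
\end{equation}
In particular, the densely defined operator $A^+_m$ is symmetric.

The following converse to \eqref{trace2} is usually expressed as a mapping property of layer potentials, cf.\ \cite[Lem.~4.2]{BHSS}. We deduce it from \eqref{trace2} by duality.

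\begin{lemma}\label{lem-half}
There is $C>0$ such that all $f\in H^1(\RR^n)$ satisfy
\[
\|f_+\|_{H^{1/2}(\Omega_+)}\le C\,p(f),\qquad p(f)^2:=\|f\|^2_{\Omega_+}+\|D_0f\|^2_{\Omega_+}+\|\gamma f\|^2_\Sigma.
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty_c(\Omega_+)$ and $v:=(\DD_0-\rmi)^{-1}\varphi$. In $\Omega_-$ we have $D_0v=\rmi v$, so the boundedness of $\gamma_-$ and \eqref{free} give
\[
\|v\|+\|\gamma v\|_\Sigma\le C\|v\|_{H^{1/2}(\RR^n)}=C\|\varphi\|_{H^{-1/2}(\RR^n)}.
\]
Then, by \eqref{green},
\[
\big|\langle f,\varphi\rangle_{\Omega_+}\big|=\Big|\big\langle(D_0+\rmi)f,v\big\rangle_{\Omega_+}-\langle\beta\cB\gamma f,\gamma v\rangle_\Sigma\Big|\le C\,p(f)\|\varphi\|_{H^{-1/2}(\RR^n)}.
\]
By the Hahn--Banach theorem, the functional $\varphi\mapsto\langle f,\varphi\rangle_{\Omega_+}$ is represented by a function in $H^\half(\RR^n)$ of norm at most $Cp(f)$. This function is an extension of $f_+$.
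\end{proof}

\section{Uniform estimates and self-adjointness}\label{sec3}

In this section and the next, $m\in\RR$ and $z\in\CC\setminus\RR$ are arbitrary but fixed, and $C$ denotes constants which depend neither on $M$ nor on the functions being estimated.

\begin{lemma}\label{lem-energy}
Let $M\ge1$, $\|g\|\le1$ and $f:=R_{m,M}(z)g$. Then
\[
\|A_{0,M}f\|+M^\half\|f\|_{\Omega_-}+M^{-\half}\|\nabla f\|+\|\gamma f\|_\Sigma+\|f_+\|_{H^{1/2}_\alpha(\Omega_+)}\le C.
\]
\end{lemma}

\begin{proof}
We have $\|f\|\le|\Im z|^{-1}$, so the function
\[
A_{0,M}f=D_0f+M\one_{\Omega_-}\beta f=g+zf-m\one_{\Omega_+}\beta f
\]
has norm at most $C$. As $\DD_0$ is symmetric and anticommutes with $\beta$, one has $\Re\langle D_0f,\beta f\rangle=0$, and therefore
\[
M\|f\|^2_{\Omega_-}=\Re\langle A_{0,M}f,\beta f\rangle\le C.
\]
It follows that
\[
\|\nabla f\|=\|D_0f\|\le\|A_{0,M}f\|+M\|f\|_{\Omega_-}\le CM^\half.
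\]
Now \eqref{trace1} gives $\|\gamma f\|_\Sigma\le C$. Finally, $D_0f=A_{0,M}f$ in $\Omega_+$, so Lemma~\ref{lem-half} bounds the last term.
\end{proof}

The boundary condition comes from a layer of width $1/M$ outside $\Omega_+$.

\begin{lemma}\label{lem-layer}
Let $1\le M_k\to+\infty$, $\|g_k\|\le1$ and $f_k:=R_{m,M_k}(z)g_k$. Then $\cP_-\gamma f_k\to0$ weakly in $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
The traces $\gamma f_k$ are bounded by Lemma~\ref{lem-energy}. Passing to subsequences, we may assume that they converge weakly to some $\psi$, and we have to show that $\cP_-\psi=0$.

(a) Rescaling. Each point of $\Sigma$ has a neighborhood $V$ in which, in suitable Cartesian coordinates $(y,x_n)$, the set $\Omega_-$ is given by $x_n>h(y)$ with a Lipschitz function $h:\RR^{n-1}\to\RR$. (A rotation of the coordinates replaces the $\alpha_j$ by matrices with the same properties and does not change $\cB$.) For $\chi\in C^\infty_c(V)$ set
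\[
F_k(y,t):=(\chi f_k)\Big(y,h(y)+\frac{t}{M_k}\Big),\qquad (y,t)\in\Pi:=\RR^{n-1}\times(0,\infty).
\]
The change of variables is bi-Lipschitz with Jacobian $1/M_k$. Hence $F_k\in H^1(\Pi)$, and Lemma~\ref{lem-energy} gives
\[
\|F_k\|^2_{L^2(\Pi)}+\|\partial_tF_k\|^2_{L^2(\Pi)}=M_k\|\chi f_k\|^2_{\Omega_-}+M_k^{-1}\big\|\partial_n(\chi f_k)\big\|^2_{\Omega_-}\le C.
\]
Along a subsequence, $F_k$ converges weakly to some $F$ in $H^1\big((0,\infty),L^2(\RR^{n-1})\big)$. Evaluation at $t=0$ is bounded on this space, so $F(y,0)=(\chi\psi)\big(y,h(y)\big)$.

(b) The limit equation. On the graph of $h$ we have $\nu=(-\nabla h,1)/a$ with $a:=\sqrt{1+|\nabla h|^2}$. Through this formula we view $\cB$ and $\cP_-$ as bounded measurable functions of $y$. By the chain rule,
\[
a\cB\,\partial_tF_k+F_k-\rmi\sum_{j=1}^{n-1}\beta\alpha_j\,\partial_{y_j}\frac{F_k}{M_k}=\frac{\beta}{M_k}\big(D_{M_k}(\chi f_k)\big)\Big(y,h(y)+\frac{t}{M_k}\Big).
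\]
In $\Omega_-$ one has $D_{M_k}(\chi f_k)=\chi A_{0,M_k}f_k-\rmi(\alpha\cdot\nabla\chi)f_k$, which is bounded in $L^2(\Omega_-)$. So the right-hand side is $O(M_k^{-\half})$ in $L^2(\Pi)$. On the left, the sum over $j$ tends to zero in the sense of distributions, because $F_k/M_k\to0$ in $L^2(\Pi)$, and the first two terms converge weakly in $L^2(\Pi)$. Thus
\[
a\cB\,\partial_tF+F=0.
\]
Applying $\cP_-$ we get $a\,\partial_t\cP_-F=\cP_-F$, that is,
\[
\cP_-F(y,t)=e^{t/a(y)}\,\cP_-F(y,0)\quad\text{for a.e. }y.
\]
Since $F\in L^2(\Pi)$, this forces $\cP_-F(\cdot,0)=0$. Hence $\chi\cP_-\psi=0$ for all $V$ and $\chi$ as above, and $\cP_-\psi=0$.
\end{proof}

\begin{theorem}\label{thm-sa}
For every open set $\Omega\subset\RR^n$ with compact Lipschitz boundary and every $m\in\RR$, the operator $A^+_m$ is self-adjoint. For $z\in\CC\setminus\RR$ its resolvent $R^+_m(z)$ is bounded from $L^2(\Omega_+)$ to $H^\half_\alpha(\Omega_+)$.
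\end{theorem}

\begin{proof}
Let $g\in L^2(\Omega_+)$ with $\|g\|_{\Omega_+}\le1$. Extend it by zero and put $f_k:=R_{m,k}(z)g$ for $k\in\NN$. By Lemma~\ref{lem-energy}, a subsequence of $(f_k)_+$ converges weakly in $H^\half_\alpha(\Omega_+)$ to some $u$ of norm at most $C$. The maps $D_m-z$ and $\cP_-\gamma_+$ are bounded from this space to $L^2(\Omega_+)$ and $L^2(\Sigma)$ respectively, hence weakly continuous. So $(D_m-z)u=g$ and, by Lemma~\ref{lem-layer}, $\cP_-\gamma_+u=0$. Thus $A^+_m-z$ is surjective for every $z\in\CC\setminus\RR$, and the symmetric operator $A^+_m$ is self-adjoint. The bound on $u=R^+_m(z)g$ is the second assertion.
\end{proof}

\section{Resolvent convergence}\label{sec4}

Inside $\Omega_+$, the difference of the two resolvents is a compact operator applied to the defect in the boundary condition.

\begin{lemma}\label{lem-res}
The operator $K:=\gamma_+R^+_m(\bar z):L^2(\Omega_+)\to L^2(\Sigma)$ is compact. For $g\in L^2(\RR^n)$ and $f:=R_{m,M}(z)g$ one has
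\begin{equation}\label{resid}
f_+-R^+_m(z)g_+=K^*\beta\cP_-\gamma f.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_k\to0$ weakly in $L^2(\Omega_+)$. By Theorem~\ref{thm-sa}, $u_k:=R^+_m(\bar z)w_k\to0$ weakly in $H^\half_\alpha(\Omega_+)$. Take $\chi\in C^\infty_c(\RR^n)$ with $\chi=1$ near $\Sigma$. Then $\|\chi u_k\|_{\Omega_+}\to0$ by Rellich's theorem, while $\|D_0(\chi u_k)\|_{\Omega_+}$ stays bounded. As $\cP_-\gamma_+u_k=0$, the identity \eqref{greenbeta} gives
\[
\|Kw_k\|^2_\Sigma=\big\|\gamma_+(\chi u_k)\big\|^2_\Sigma=2\Re\big\langle D_0(\chi u_k),\beta\chi u_k\big\rangle_{\Omega_+}\to0.
\]
So $K$ is compact. Next, for $w\in L^2(\Omega_+)$ we use \eqref{greenmit} with $u:=R^+_m(\bar z)w$ and obtain
\[
\big\langle g,R^+_m(\bar z)w\big\rangle_{\Omega_+}-\langle f,w\rangle_{\Omega_+}=-\langle\beta\cP_-\gamma f,Kw\rangle_\Sigma.
\]
Since $R^+_m(\bar z)^*=R^+_m(z)$, this is \eqref{resid}.
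\end{proof}

\begin{theorem}\label{thm-main}
Let $\Omega\subset\RR^n$ be any open set with compact Lipschitz boundary, $m\in\RR$ and $z\in\CC\setminus\RR$. Then
\[
r(M)=\big\|R_{m,M}(z)-R^+_m(z)\oplus0\big\|\xrightarrow{M\to+\infty}0.
\]
Moreover, there is $C>0$ such that, whenever \eqref{robin} holds for some $M\ge1$ and $\rho(M)\ge0$,
\[
r(M)\le C\,\frac{\sqrt{\rho(M)}+\sqrt M}{M}.
\]
\end{theorem}

\begin{proof}
Let $M\ge1$, $\|g\|\le1$ and $f:=R_{m,M}(z)g$. Using \eqref{resid} in $\Omega_+$ and Lemma~\ref{lem-energy} in $\Omega_-$, we get
\begin{equation}\label{diff}
\Big\|\big(R_{m,M}(z)-R^+_m(z)\oplus0\big)g\Big\|\le\|K^*\beta\cP_-\gamma f\|_{\Omega_+}+CM^{-\half}.
\end{equation}

(a) Convergence. Given $M_k\to+\infty$, choose $g_k$ with $\|g_k\|\le1$ for which the left-hand side of \eqref{diff} is at least $r(M_k)/2$. The right-hand side tends to zero, because $\cP_-\gamma R_{m,M_k}(z)g_k\to0$ weakly by Lemma~\ref{lem-layer} and $K^*$ is compact. Hence $r(M_k)\to0$.

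(b) Rate. We expand the square, use \eqref{free} and \eqref{greenbeta}, and apply \eqref{robin} to each component of $f_-$:
\begin{align*}
\|A_{0,M}f\|^2&=\|\nabla f\|^2+M^2\|f\|^2_{\Omega_-}-M\|\gamma f\|^2_\Sigma+2M\|\cP_-\gamma f\|^2_\Sigma\\
&\ge-\rho(M)\|f\|^2_{\Omega_-}+2M\|\cP_-\gamma f\|^2_\Sigma.
\end{align*}
By Lemma~\ref{lem-energy} we have $\|A_{0,M}f\|^2\le C$ and $\|f\|^2_{\Omega_-}\le C/M$, so
\begin{equation}\label{defect}
\|\cP_-\gamma f\|^2_\Sigma\le C\,\frac{M+\rho(M)}{M^2}.
\end{equation}
It remains to insert this into \eqref{diff}.
\end{proof}

\begin{remark}
The proof of \eqref{defect} uses neither Lemma~\ref{lem-layer} nor Theorem~\ref{thm-sa}. Under the hypothesis $\rho(M)=o(M^2)$ of \cite[Thm.~4.6]{BKMP}, the estimate \eqref{defect} already implies the conclusion of Lemma~\ref{lem-layer}. For those domains the rescaling argument can be skipped altogether, also in the proof of self-adjointness.
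\end{remark}

\section{Semiconvex domains and convergence rates}\label{sec5}

Theorem~\ref{thm-main} contains the convergence result for locally $C^1$-convexifiable sets in \cite[Sec.~5]{BKMP}. That section also gives the rate $O(M^{-\half})$ for sets which agree near each boundary point with a convex domain or with a $C^{1,1}$ domain. All such sets belong to the following class.

\begin{definition}\label{def-semi}
We call $\Omega$ \emph{locally semiconvex} if each point of $\Sigma$ has a neighborhood $V$ with the following property. In suitable Cartesian coordinates, $V=B\times J$ with a ball $B\subset\RR^{n-1}$ and an interval $J$, and $\Omega\cap V=\{(y,x_n)\in V: x_n<h(y)\}$, where $h$ is Lipschitz and $h(y)-\frac{\kappa}{2}|y|^2$ is concave on $B$ for some $\kappa\ge0$.
\end{definition}

The next bound is known for $C^{1,1}$ domains \cite{KP} and for convex ones \cite{BKMP}. We prove it by the classical device of extending the normal to a vector field, cf.\ \cite[Sec.~1.5.1]{grisvard}. For the resulting trace inequality in $C^2$ domains see also \cite[Sec.~6]{BKL}.

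\begin{lemma}\label{lem-semi}
If $\Omega$ is locally semiconvex with compact boundary, then there is $c\ge0$ such that \eqref{robin} holds with $\rho(M)=cM$ for all $M>0$.
\end{lemma}

\begin{proof}
Let $V$, $h$, $\kappa$ be as in Definition~\ref{def-semi} and $0\le\varphi\in C^\infty_c(V)$. For small $\eps>0$, the mollification $h_\eps$ of $h$ satisfies $\Hess h_\eps\le\kappa I$ on the projection of $\supp\varphi$ to $B$. Consider the unit vector field
\[
X(y,x_n):=\frac{\big(-\nabla h_\eps(y),1\big)}{a_\eps(y)},\qquad a_\eps:=\sqrt{1+|\nabla h_\eps|^2}.
\]
One has $\Div X=-\tr(Q\Hess h_\eps)$ with $Q:=a_\eps^{-1}\big(I-a_\eps^{-2}\nabla h_\eps\nabla h_\eps^t\big)$. As $0\le Q\le I$, we obtain $\Div X\ge-(n-1)\kappa$ on $\supp\varphi$, and
\[
\int_{x_n=h_\eps(y)}\varphi\,\dd S=-\int_{x_n>h_\eps(y)}\Div(\varphi X)\,\dd x\le\int_{x_n>h_\eps(y)}\big(|\nabla\varphi|+(n-1)\kappa\varphi\big)\dd x.
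\]
For $\eps\to0$ we have $h_\eps\to h$ locally uniformly and $\nabla h_\eps\to\nabla h$ boundedly a.e., so dominated convergence yields
\[
\int_\Sigma\varphi\,\dd S\le\int_{\Omega_-}\big(|\nabla\varphi|+(n-1)\kappa\varphi\big)\dd x.
\]

Now choose finitely many smooth $\chi_j\ge0$, each compactly supported in such a neighborhood $V$, with $\sum_j\chi_j\le1$ in $\RR^n$ and $\sum_j\chi_j=1$ on $\Sigma$. For $f\in C^\infty_c(\RR^n)$ we take $\varphi:=\chi_j|f|^2$ and sum over $j$. This gives, with $c$ independent of $f$ and $M$,
\[
\|f\|^2_\Sigma\le2\|f\|_{\Omega_-}\|\nabla f\|_{\Omega_-}+c\|f\|^2_{\Omega_-}\le M^{-1}\|\nabla f\|^2_{\Omega_-}+(M+c)\|f\|^2_{\Omega_-}.
\]
The inequality extends to $H^1(\Omega_-)$ by density.
\end{proof}

\begin{theorem}
If $\Omega$ is locally semiconvex with compact boundary, then $r(M)=O(M^{-\half})$ as $M\to+\infty$, for all $m\in\RR$ and $z\in\CC\setminus\RR$.
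\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem-semi} with Theorem~\ref{thm-main}.
\end{proof}

\section{Comments and possible extensions}\label{sec6}

\begin{remark}
The endpoint trace theorem \eqref{trace2} serves only to describe the operator domain in terms of $H^\half$. To see this, let $\cX$ be the completion of $\{f_+:f\in H^1(\RR^n)\}$ in the Hilbert norm $p$ of Lemma~\ref{lem-half}. The trace and the formula \eqref{green} in $\Omega_+$ extend to $\cX$ by continuity, and \eqref{green} with smooth $u$ shows that the natural map $\cX\to L^2(\Omega_+)$ is injective. The proof of Lemma~\ref{lem-half}, with the ordinary trace map $H^{3/4}(\RR^n)\to L^2(\Sigma)$ in place of $\gamma_-$, embeds $\cX$ into $H^{1/4}(\Omega_+)$, which is enough for the use of Rellich's theorem in Lemma~\ref{lem-res}. In $\Omega_-$ we have only integrated $H^1$-functions by parts. Hence Sections~\ref{sec3} and~\ref{sec4} prove the self-adjointness, the convergence and the rate with $\cX$ in place of $H^\half_\alpha(\Omega_+)$, without any appeal to \eqref{trace2}. That theorem and Lemma~\ref{lem-half} then say that $\cX=H^\half_\alpha(\Omega_+)$.
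\end{remark}

\begin{remark}
In \cite[Sec.~6]{BKMP}, the infinite mass limit is carried over to generalized MIT bag conditions by the congruence argument of Duran and Pankrashkin \cite[Lem.~4.4]{DP}. The input of that argument is the self-adjointness and the norm-resolvent convergence for the ordinary MIT bag operator. Theorems~\ref{thm-sa} and~\ref{thm-main} provide this input for every compact Lipschitz boundary.
\end{remark}

\begin{remark}
Part (a) of the proof of Theorem~\ref{thm-main} is a compactness argument, and we obtain no rate for domains on which \eqref{robin} does not hold with $\rho(M)=o(M^2)$. Non-convex polygons would be a natural first case for this question. We have also not considered the $\delta$-shell operators with general coupling constants, which appear in \cite{BKMP} on the way to the MIT bag operator and are not needed here.
\end{remark}

\end{document}
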